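\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\title{Persisting randomness in lamplighter walks:\\
       limit configurations and the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on a wreath product builds a configuration of lamps step by
step, and the limit of these configurations retains part of the early
randomness. We show that nothing else is retained: If the steps have finite
entropy and satisfy a mild non-degeneracy condition, then the limit
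configuration generates the tail $\sigma$-field and hence describes the
Poisson boundary. This holds for all countable lamp and base groups, without
moment conditions, and answers a question of Frisch and Silva. The main tool
is a potential-theoretic bound for the entropy of finitely many lamps given
all the others.
\end{abstract}

\noindent\textbf{Keywords:} Boundary theory, entropy, Markov chains, Poisson
boundary, wreath products.

\section{Introduction}\label{sec:intro}

Let $A$ and $B$ be countable groups, and imagine a lamp with states in $A$ at
each site of $B$. A walker moves through $B$ and at each step alters finitely
many lamps. If the steps, seen from the current position, are independent and
identically distributed, then the lamp configuration $\varphi_n$ and the
position $X_n$ form a random walk $W_n=(\varphi_n,X_n)$ on the wreath product
$A\wr B$. Often each lamp is altered only finitely many times, so that
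$\varphi_n$ has a limit $\Phi$. The randomness in $\Phi$ \emph{persists} in the
sense of \cite{Gr15}: it belongs to the tail $\sigma$-field of the walk. The
problem is to decide whether $\Phi$ generates this $\sigma$-field, and thus
describes the Poisson boundary.

For a simple example let $A=\bZ/2\bZ$ and let $B$ be the free group on two
letters. The walker switches the lamp at its position with probability $1/2$
and then appends one of the two letters at random. Its path is a ray in a tree,
and this ray is a second source of persisting randomness. But the lamps that
end up lit all lie on the ray, so $\Phi$ determines it. Now allow rare steps
that alter an enormous number of lamps, far from the walker. These may paint
over the marks along the path and leave similar marks elsewhere, and it is no
longer clear that the path can be found.

The problem goes back to \cite{KV83}. Affirmative answers under moment
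conditions were given by \cite{Kai01} for $B=\bZ^d$ with drift, by \cite{KW07}
and \cite{Sava10} for free and hyperbolic base groups, by \cite{Er11} for
$d\ge5$, and by \cite{LP21} for $d\ge3$. The last paper also treats finitely
generated $B$ and finite $A$ if the entropy is finite and lamps are only altered
within bounded distance of the walker. The most general results that we know of
are the following two, due to \cite{FS23}. First, if the steps have finite
entropy and the lamps stabilize, then the Poisson boundary is described by
$\Phi$ \emph{together with} the boundary point of the base walk $X$. Secondly,
$\Phi$ alone suffices if $A$ and $B$ are finitely generated, the steps have a
finite first moment, $X$ is transient, and some position can be reached with
two different lamp configurations. They observe that this last condition
cannot be omitted, and they ask whether the boundary point of $X$ can be
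recovered from $\Phi$ without the moment condition.

We show that it can. Theorem~\ref{thm:main} states that $\Phi$ generates the
tail $\sigma$-field whenever the entropy is finite and some position can be
reached with two different configurations. The theorem also applies if the
lamps converge only in probability, or only after a deterministic correction.
As in \cite{Gr15}, where a growing discrete structure is
studied through its boundary, we condition on the limit by means of the Martin
kernel, and we project the limit on the natural filtration in order to return
to finite times. Here the projection shows that the limit has little entropy at
the sites that the walker has left behind. A potential-theoretic argument
converts this into a bound for the number of lamps that cannot be predicted from
the others (Theorem~\ref{thm:potential}). Such lamps turn out to be very rare,
and with positive probability the walker stands next to one.

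Section~\ref{sec:summ} reviews the boundary theory that we need. In
Section~\ref{sec:limit} we reduce the problem to finding the position of the
walker, which is done in Section~\ref{sec:locate}. The last section discusses
the assumptions and what remains open.

\section{A quick review of boundaries for random walks}\label{sec:summ}

For a discrete random variable $U$ and a $\sigma$-field $\cG$ we write
$p(U|\cG)$ for $P(U=u|\cG)$ evaluated at $u=U$, and $p(U)$ if $\cG$ is trivial.
The conditional entropy is $H(U|\cG)=-\E\log p(U|\cG)$. We use the chain rule
and monotonicity in $\cG$ freely. If $H(U)<\infty$, then $H(U|\cdot)$ is
continuous along decreasing sequences of $\sigma$-fields, and for
$\cG'\subset\cG$ we have $H(U|\cG')=H(U|\cG)$ only if $U$ and $\cG$ are
conditionally independent given $\cG'$. The binary entropy function is
$\beta(s)=-s\log s-(1-s)\log(1-s)$.

Let $g_1,g_2,\ldots$ be independent elements of a countable group $G$, with
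distribution $\mu$. We assume throughout that
\begin{equation}\label{eq:finent}
   H(\mu):=H(g_1)<\infty .
\end{equation}
Put $W_n=g_1\cdots g_n$ and $\cF_n=\sigma(g_1,\ldots,g_n)$, and let $\Gamma$ be
the semigroup generated by the support of $\mu$. The tail $\sigma$-field is
$\cT(W)=\bigcap_n\sigma(W_m:m\ge n)$. It contains the $\sigma$-field $\cI(W)$
of shift invariant events which, up to null sets, defines the Poisson boundary.
By subadditivity,
\[
   h(W):=\lim_{n\to\infty}\frac{H(W_n)}{n}=\inf_{n\ge1}\frac{H(W_n)}{n}
\]
exists. The Shannon theorem for random walks \citep{Der80,KV83} states that
\begin{equation}\label{eq:shannon}
   -\frac1n\log p(W_n)\;\to\;h(W)\quad\text{almost surely.}
\end{equation}

Suppose that $G$ acts measurably on a standard Borel space. Let $\Phi$ be a
measurable function of $(g_1,g_2,\ldots)$ with values in this space, and let
$\Phi^{(n)}$ be the same function applied to $(g_{n+1},g_{n+2},\ldots)$. We call
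$\Phi$ a \emph{boundary variable} if $\Phi=g_1\cdot\Phi^{(1)}$ almost surely.
Then, almost surely,
\begin{equation}\label{eq:equiv}
   \Phi=W_n\cdot\Phi^{(n)}\quad\text{for all } n,
\end{equation}
where $\Phi^{(n)}$ is independent of $\cF_n$ and has the same distribution $\nu$
as $\Phi$. The right hand side of \eqref{eq:equiv} is one fixed function of
$(W_n,W_{n+1},\ldots)$, so $\sigma(\Phi)\subset\cI(W)\subset\cT(W)$ up to null
sets.

By \eqref{eq:equiv}, the image $w\nu$ of $\nu$ under $w\in\Gamma$ has a density
$K(w,\cdot)$ with respect to $\nu$. This is the Martin kernel associated with
$\Phi$. Bayes' formula gives
\begin{equation}\label{eq:htransf}
   P(g_1=s_1,\ldots,g_n=s_n\,|\,\Phi)
     =\mu(s_1)\cdots\mu(s_n)\,K(s_1\cdots s_n,\Phi),
\end{equation}
so conditioning on $\Phi$ amounts to the Doob transform with the harmonic
function $K(\cdot,\Phi)$. The following criterion is due to Kaimanovich; see
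\citet[Section~4]{Kai00}. We include the short proof.

\begin{lemma}\label{lem:crit}
There is a constant $\gamma\ge0$ such that $-n^{-1}\log p(W_n|\Phi)\to\gamma$
almost surely. If $\gamma=0$, then $\sigma(\Phi)=\cT(W)$ up to null sets.
\end{lemma}

\begin{proof}
From \eqref{eq:htransf} and the chain rule for densities,
\[
   p(W_n|\Phi)=p(W_n)\,K(W_n,\Phi),\qquad
   K(W_n,\Phi)=\prod_{i=1}^n K(g_i,\Phi^{(i-1)}).
\]
The factors in the product form a stationary ergodic sequence, and
$\log K(g_1,\Phi)=\log p(g_1|\Phi)-\log p(g_1)$ is integrable by
\eqref{eq:finent}. Let $I$ be its mean. The ergodic theorem and
\eqref{eq:shannon} give the first assertion, with $\gamma=h(W)-I$. We also get
$H(g_1,\ldots,g_k|\Phi)=k(H(\mu)-I)$ for all $k$.

By the Markov property, for $n>k$,
\[
   H(g_1,\ldots,g_k|W_n,W_{n+1},\ldots)=H(g_1,\ldots,g_k|W_n)
     =kH(\mu)+H(W_{n-k})-H(W_n).
\]
The left hand side converges to $H(g_1,\ldots,g_k|\cT(W))$. Taking $k=1$ we see
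that $H(W_n)-H(W_{n-1})$ converges, necessarily to $h(W)$. Hence
$H(g_1,\ldots,g_k|\cT(W))=k(H(\mu)-h(W))$. If $\gamma=0$, it follows that $\cF_k$
and $\cT(W)$ are conditionally independent given $\Phi$. For $E\in\cT(W)$ we
then have $P(E|\Phi)=P(E|\Phi,\cF_k)$, which tends to $1_E$ as $k\to\infty$.
\end{proof}

\section{Limit configurations}\label{sec:limit}

A \emph{configuration} is a function $\psi:B\to A$. Its support is the set of
sites where it differs from the identity of $A$. Configurations are multiplied
pointwise, and $B$ acts on them by $(\tau_b\psi)(x)=\psi(b^{-1}x)$. From now on
$G=A\wr B$ is the group of pairs $(f,b)$, with $f$ a configuration of finite
support and $b\in B$. The product in $G$ and the action of $G$ on $A^B$ are
\[
   (f,b)(f',b')=(f\,\tau_bf',\,bb'),\qquad (f,b)\cdot\psi=f\,\tau_b\psi .
\]
We write $W_n=(\varphi_n,X_n)$, and $e$ for the identity of $B$. The base walk
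$X$ is a random walk on $B$ whose steps have finite entropy, so
\eqref{eq:shannon} applies to it too.

A \emph{limit configuration} is a boundary variable with values in $A^B$. If for
each $x\in B$ the sequence $(\varphi_n(x))$ is eventually constant with
probability~1, or merely converges in probability in the discrete topology, then
the limit is clearly a limit configuration. In the rest of the paper $\Phi$
denotes an arbitrary limit configuration.

Projecting $\Phi$ on $\cF_n$ shows that it is always an almost sure limit of the
lamps, after a deterministic correction. For $z\in B$ let $\omega(z)\in A$ be a
most probable value of $\Phi(z)$, and put $q(z)=P(\Phi(z)\ne\omega(z))$.

\begin{lemma}\label{lem:proj}
Let $x\in B$. With probability~1, $(W_n\cdot\omega)(x)=\Phi(x)$ for all large
$n$. Further, $\E\,q(X_n^{-1}x)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} we have $\Phi(x)=\varphi_n(x)\,\Phi^{(n)}(X_n^{-1}x)$, with
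$\Phi^{(n)}$ independent of $\cF_n$. Hence $a\mapsto P(\Phi(x)=a|\cF_n)$ is
maximal at $a=\varphi_n(x)\,\omega(X_n^{-1}x)=(W_n\cdot\omega)(x)$. By martingale
convergence, its value at $a=\Phi(x)$ tends to~1 almost surely. As soon as this
value exceeds $1/2$ there is no other maximizer. The second assertion follows
from $\E\,q(X_n^{-1}x)=P\bigl(\Phi(x)\ne(W_n\cdot\omega)(x)\bigr)$.
\end{proof}

Next we show that $\Phi$ and the position $X_n$ nearly determine $W_n$. The
argument, which reveals a coarse version of the path and the exceptional steps,
is essentially that of \cite{FS23}; see also \cite{CFFT22}. We give it in full
as our assumption on $\Phi$ is weaker than theirs.

\begin{lemma}\label{lem:pin}
$H(W_n|\Phi,X_n)=o(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $U$ be discrete with $H(U)<\infty$, and let $E$ be an event with
$P(E)\le\delta\le1/2$. Let $V$ be equal to $U$ on $E$ and to a dummy symbol
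otherwise. With $\xi=-\log p(U)$, Gibbs' inequality gives
$P(E)H(U|E)\le\E[\xi1_E]$, so that
\begin{equation}\label{eq:rare}
   H(V)\;\le\; r(\delta):=\beta(\delta)
      +\inf_{M>0}\bigl(\delta M+\E[\xi1_{\{\xi>M\}}]\bigr).
\end{equation}
The function $r$ depends only on the distribution of $U$, and $r(\delta)\to0$
as $\delta\to0$.

Now fix $t\ge1$ and $0<\delta\le1/4$, and first let $n=mt$. We group the steps
into blocks
\[
   U_j=(u_j,Z_j)=g_{(j-1)t+1}\cdots g_{jt},\qquad j=1,\ldots,m .
\]
Choose a finite set $R\subset B$ with $P(\supp u_1\not\subset R)\le\delta$, and
let $R_j=X_{(j-1)t}R$. Call block $j$ \emph{quiet} if $\supp u_j\subset R$ and if
$W_n\cdot\omega$ and $\Phi$ agree on $R_j$. Let $V_j$ be the dummy symbol if block
$j$ is quiet, and $V_j=U_j$ otherwise.

We claim that $W_n$ is a function of $\Phi$, $Z_1,\ldots,Z_m$ and
$V_1,\ldots,V_m$. These data determine the positions $X_{jt}$, the sets $R_j$,
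and the quiet blocks. If $x\in R_j$ for some quiet $j$, then
$\varphi_n(x)=\Phi(x)\,\omega(X_n^{-1}x)^{-1}$. If not, then the quiet blocks
contribute the identity to the ordered product
$\varphi_n(x)=\prod_{j=1}^m u_j(X_{(j-1)t}^{-1}x)$, and the other factors are
known. This proves the claim, and therefore
\[
   H(W_n|\Phi,X_n)\;\le\;H(Z_1,\ldots,Z_m|X_n)+\sum_{j=1}^mH(V_j).
\]
The first term is $mH(X_t)-H(X_n)$, which is at most $m(H(X_t)-t\,h(X))$.

To bound the sum put $s=(j-1)t$. By \eqref{eq:equiv}, $W_n\cdot\omega$ and $\Phi$
agree on $R_j$ if and only if $(g_{s+1}\cdots g_n)\cdot\omega$ and $\Phi^{(s)}$
agree on $R$. By Lemma~\ref{lem:proj} this fails with probability at most
$\delta$ once $n-s\ge n_0$, where $n_0$ depends on $R$ and $\delta$ only. Thus
\eqref{eq:rare}, with $U$ distributed as $W_t$, gives $H(V_j)\le r(2\delta)$ for
all but at most $n_0$ indices $j$. For the others,
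$H(V_j)\le H(W_t)+\log2$.

If $mt<n<(m+1)t$, we reveal $g_{mt+1},\ldots,g_n$ and obtain
$H(W_n|\Phi,X_n)\le tH(\mu)+H(W_{mt}|\Phi,X_{mt})$. Altogether,
\[
   \limsup_{n\to\infty}\frac{H(W_n|\Phi,X_n)}{n}
      \;\le\;\frac{H(X_t)}{t}-h(X)+\frac{r(2\delta)}{t}.
\]
Let $\delta\to0$ and then $t\to\infty$.
\end{proof}

If $h(X)=0$, then Lemmas~\ref{lem:crit} and~\ref{lem:pin} already solve the
problem. Otherwise $X_n$ is spread over exponentially many sites, and we have to
find it with the help of $\Phi$.

\section{Locating the walker}\label{sec:locate}

We look for lamps that cannot be predicted from the others. As $A$ may be
infinite, we first reduce each lamp to one bit. Let
$\kappa=(\kappa_x(a))_{x\in B,\,a\in A}$ be a family of independent fair bits,
independent of the walk, and put
\[
   \eta(x)=\kappa_x(\Phi(x)),\qquad x\in B .
\]
We write $\eta_S$ for the restriction of $\eta$ to $S\subset B$. For finite $S$
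let
\[
   d(S)=H(\eta_S\,|\,\eta_{B\setminus S},\kappa).
\]
We extend $d$ to summable functions $v:B\to[0,\infty)$ by
\[
   J(v)=\int_0^\infty d(\{v>s\})\,ds ,
\]
so that $J(1_S)=d(S)$. This is the extension of \cite{Lov83}. Part (a) of the next
lemma belongs to the family of inequalities that begins with \cite{Han78}; see
\cite{MT10}.

\begin{lemma}\label{lem:pack}
Let $v:B\to[0,\infty)$ be summable.

\emph{(a)} If $v=\sum_T\lambda(T)1_T$, with $\lambda(T)\ge0$ and $T$ ranging over
the non-empty finite subsets of $B$, then $\sum_T\lambda(T)\,d(T)\le J(v)$.

\emph{(b)} $J(v)\le\sum_{z\in B}v(z)\,\beta(q(z)/2)$.
\end{lemma}

\begin{proof}
List the sites with $v>0$ as $z_1,z_2,\ldots$ in such a way that $v(z_i)$ is
non-increasing. Put $T_i=\{z_1,\ldots,z_i\}$ and
$c_i=H(\eta(z_i)\,|\,\eta_{B\setminus T_i},\kappa)$. For a finite set $T$ of such
sites we apply the chain rule in the order of decreasing index. This gives
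\[
   d(T)=\sum_{i:\,z_i\in T}
        H\bigl(\eta(z_i)\,\big|\,\eta_{B\setminus(T\cap T_i)},\kappa\bigr)
     \;\le\;\sum_{i:\,z_i\in T}c_i ,
\]
with equality if $T$ is one of the sets $T_k$. Each non-empty level set
$\{v>s\}$, $s>0$, is of this form, so $J(v)=\sum_iv(z_i)c_i$. Multiplying the
displayed inequality by $\lambda(T)$ and summing over $T$ proves (a). For (b) we
note that $\eta(z)\ne\kappa_z(\omega(z))$ has probability $q(z)/2$. Hence
$c_i\le H(\eta(z_i)|\kappa)\le\beta(q(z_i)/2)$.
\end{proof}

Define an operator $Q$ on functions on $B$, and numbers $\rho_n$, by
\[
   Qv(z)=\E\,v(X_1z),\qquad \rho_n=\max_{b\in B}P(X_n=b).
\]
Then $Q^nv(z)=\E\,v(X_nz)$ and $\|Qv\|_1=\|v\|_1$ for $v\ge0$. The central step
is to show that $J$ is subharmonic for $Q$, up to an error that is controlled by
the entropy of one step.

\begin{theorem}\label{thm:potential}
For every summable $v:B\to[0,\infty)$,
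\[
   J(v)\;\le\;H(\mu)\sum_{n=0}^\infty\|Q^nv\|_\infty
       \;\le\;H(\mu)\sum_{n=0}^\infty
              \min\bigl\{\|v\|_\infty,\;\rho_n\|v\|_1\bigr\}.
\]
\end{theorem}

\begin{proof}
Condition on $g_1=(f,b)$, and put $\kappa'_z(a)=\kappa_{bz}(f(bz)a)$. The family
$\kappa'$ is obtained from $\kappa$ by a bijection of the index set $B\times A$.
It therefore generates the same $\sigma$-field as $\kappa$, and
$(\Phi^{(1)},\kappa')$ has the unconditional distribution of $(\Phi,\kappa)$. By
\eqref{eq:equiv},
\[
   \eta(bz)=\kappa_{bz}\bigl(f(bz)\,\Phi^{(1)}(z)\bigr)
           =\kappa'_z\bigl(\Phi^{(1)}(z)\bigr),\qquad z\in B .
\]
Consequently $H(\eta_S|\eta_{B\setminus S},\kappa,g_1)=\E\,d(X_1^{-1}S)$ for finite
$S$. Revealing $g_1$ costs at most $H(\mu)$, so
\[
   d(S)\;\le\;H(\mu)+\E\,d(X_1^{-1}S).
\]
We take $S=\{v>s\}$ and integrate over $0<s<\|v\|_\infty$, which leads to
\[
   J(v)\le H(\mu)\|v\|_\infty+\sum_{T}\lambda(T)\,d(T),\qquad
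   \lambda(T):=\int_0^\infty P\bigl(X_1^{-1}\{v>s\}=T\bigr)\,ds ,
\]
where $T$ ranges over the non-empty finite sets. For these weights
\[
   \sum_T\lambda(T)1_T(z)=\int_0^\infty P(v(X_1z)>s)\,ds=Qv(z).
\]
Lemma~\ref{lem:pack}(a) now gives
\begin{equation}\label{eq:subharm}
   J(v)\;\le\;H(\mu)\,\|v\|_\infty+J(Qv),
\end{equation}
and by iteration $J(v)\le H(\mu)\sum_{n<m}\|Q^nv\|_\infty+J(Q^mv)$ for all $m$.

It remains to dispose of the last term. By Lemma~\ref{lem:pack}(b) and the
concavity of $\beta$,
\[
   J(Q^mv)\;\le\;\sum_{z\in B}\E\,v(X_mz)\,\beta\bigl(q(z)/2\bigr)
     \;\le\;\sum_{x\in B}v(x)\,\beta\bigl(\E\,q(X_m^{-1}x)/2\bigr).
\]
This tends to $0$ by Lemma~\ref{lem:proj} and dominated convergence. The second
inequality of the theorem is immediate from
$Q^nv(z)=\sum_bP(X_n=b)\,v(bz)$.
\end{proof}

\noindent\textbf{Remark } (a) At time $n$ the whole configuration has entropy at
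most $nH(\mu)$. This alone says nothing about $d(S)$, as the lamps in $S$ may
continue to be altered for a time that is not bounded in terms of $\#S$.

(b) The assumption that $\Phi$ is a function of the steps enters through
Lemma~\ref{lem:proj}, and it is essential. For finite $A$ the uniform
distribution on $A^B$ is invariant under $G$. It satisfies \eqref{eq:subharm},
but its $d(S)$ is proportional to $\#S$. \hfill$\triangleleft$

\bigbreak
We need two more auxiliary results. The first says that positive entropy forces
$\rho_n$ to decay quickly. Related bounds for symmetric walks can be found in
\cite{PZ20}.

\begin{lemma}\label{lem:decay}
If $h(X)>0$, then there is a constant $C$ such that
\[
   \sum_{n=0}^\infty\min\{1,s\rho_n\}\;\le\;C(1+\log s)^2
   \quad\text{for all } s\ge1 .
\]
\end{lemma}

\begin{proof}
Let $t=\lfloor\sqrt n\rfloor$ and $L=\{b\in B:P(X_t=b)\le\exp(-t\,h(X)/2)\}$. By
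\eqref{eq:shannon}, $P(X_t\in L)\ge1/2$ if $n$ is large. Divide the first $t^2$
steps of $X$ into $t$ blocks of length $t$, with products $Z_1,\ldots,Z_t$. Given
all steps outside block $j$, the event $X_n=b$ prescribes the value of $Z_j$.
Hence, for large $n$,
\[
   P(X_n=b)\;\le\;P(Z_1,\ldots,Z_t\notin L)+\sum_{j=1}^tP(Z_j\in L,\,X_n=b)
     \;\le\;2^{-t}+t\exp(-t\,h(X)/2).
\]
Thus $\rho_n\le C_0\exp(-c\sqrt n)$ for all $n$, with some $c>0$ and $C_0\ge1$.
If $\sqrt n\ge(2/c)\log(C_0s)$ then $s\rho_n\le\exp(-c\sqrt n/2)$, which is
summable. We bound each of the other terms by~1.
\end{proof}

For the second we use the non-degeneracy condition of \cite{FS23}:
\begin{equation}\label{eq:coll}
   \Gamma\text{ contains two different elements with the same $B$-component.}
\end{equation}
It holds, for example, if $\Gamma=G$ and $A$ is non-trivial. Exchanging two such
elements within a path alters $\Phi$ near the walker and nowhere else. Such
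exchanges were used by \cite{Er04} to obtain lower bounds for the entropy.

\begin{lemma}\label{lem:list}
Suppose that \eqref{eq:coll} holds and that $h(X)>0$. Then there are finite
random sets $\Lambda_n\subset B$, measurable with respect to $(\Phi,\kappa)$,
such that
\[
   \E\,\#\Lambda_n=O(n^2)\qquad\text{and}\qquad
   \liminf_{n\to\infty}P(X_n\in\Lambda_n)>0 .
\]
\end{lemma}

\begin{proof}
Let $w=(f,b)$ and $w'=(f',b)$ be as in \eqref{eq:coll}. Choose $l,l'\ge1$ with
\[
   \alpha:=\min\{P(W_l=w),\,P(W_{l'}=w')\}>0 .
\]
The set $D=\{z\in B:f(z)\ne f'(z)\}$ is finite and non-empty.

For each $x\in B$ we fix a regular version $\pi_x$ of the conditional distribution
of $\eta_{xD}$ given $(\eta_{B\setminus xD},\kappa)$. It is a probability on
$\{0,1\}^{xD}$ for every value of the conditioning variables. Given a
configuration $\psi$, put $y(z)=\kappa_z(\psi(z))$, and call $x$ \emph{loose for}
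$\psi$ if
\[
   \pi_x(y_{xD}\,|\,y_{B\setminus xD},\kappa)\le1/2 .
\]
Let $S_n=\{x\in B:P(X_n=x)\ge\exp(-(h(X)+1)n)\}$. Then $\log\#S_n\le(h(X)+1)n$,
and $P(X_n\in S_n)\to1$ by \eqref{eq:shannon}. We define
\[
   \Lambda_n=\{x\in S_n:\ x\text{ is loose for }\Phi\}.
\]

We first bound the size. We have
\[
   d(xD)=-\E\log\pi_x(\eta_{xD}\,|\,\eta_{B\setminus xD},\kappa)
      \;\ge\;P(x\text{ is loose for }\Phi)\,\log2 .
\]
The function $v=\sum_{x\in S_n}1_{xD}$ satisfies $\|v\|_\infty\le\#D$ and
$\|v\|_1=\#D\,\#S_n$. Lemma~\ref{lem:pack}(a), Theorem~\ref{thm:potential} and
Lemma~\ref{lem:decay} therefore give
\[
   (\log2)\,\E\,\#\Lambda_n\;\le\;\sum_{x\in S_n}d(xD)\;\le\;J(v)
     \;\le\;H(\mu)\,\#D\sum_{k=0}^\infty\min\{1,\rho_k\,\#S_n\}\;=\;O(n^2).
\]

For the second assertion let $\Psi$ have distribution $\nu$ and be independent of
$(W_n,\kappa)$. Put $\psi=(W_nw)\cdot\Psi$ and $\psi'=(W_nw')\cdot\Psi$. On the
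event $g_{n+1}\cdots g_{n+l}=w$ we have $\Phi=(W_nw)\cdot\Phi^{(n+l)}$. By
independence,
\[
   P(X_n\in\Lambda_n)\;\ge\;
     \alpha\,P(X_n\in S_n,\ X_n\text{ is loose for }\psi),
\]
and in the same way this holds with $\psi'$ in place of $\psi$. Now
\[
   \psi(X_nz)=\varphi_n(X_nz)\,f(z)\,\Psi(b^{-1}z),\qquad z\in B,
\]
and $\psi'$ is given by the same formula with $f'$. Hence $\psi$ and $\psi'$
differ exactly on $X_nD$. The associated bit patterns $y$ and $y'$ agree outside
$X_nD$, and given $(W_n,\Psi)$ they differ on $X_nD$ with probability at least
$1/2$. If they do, then their restrictions to $X_nD$ are two different points for
one and the same probability measure
$\pi_{X_n}(\,\cdot\,|\,y_{B\setminus X_nD},\kappa)$. One of the two has mass at
most $1/2$, so $X_n$ is loose for $\psi$ or for $\psi'$. Adding the two lower
bounds we arrive at
\[
   2P(X_n\in\Lambda_n)\;\ge\;\frac{\alpha}{2}\,P(X_n\in S_n). \qedhere
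\]
\end{proof}

We can now prove the main result. Its part (b) identifies $\Phi$ with the
Doob-Martin limit of the space-time chain $(n,W_n)$.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be countable groups, and let $\mu$ be a probability measure on
$A\wr B$ with finite entropy that satisfies \eqref{eq:coll}. Let $\Phi$ be a limit
configuration, for example the limit of the lamps if these stabilize.

\emph{(a)} Up to null sets, $\sigma(\Phi)=\cI(W)=\cT(W)$. In particular, $A^B$
with the distribution of $\Phi$ is the Poisson boundary of the walk.

\emph{(b)} If $P(W_m=w)>0$ then, with probability~1,
\[
   \frac{P(W_n=w'\,|\,W_m=w)}{P(W_n=w')}\bigg|_{w'=W_n}\;\to\;K(w,\Phi)
   \quad\text{as } n\to\infty .
\]
\end{theorem}

\begin{proof}
(a) We show that the constant $\gamma$ in Lemma~\ref{lem:crit} is $0$. As $X_n$ is
a function of $W_n$,
\[
   -\log p(W_n|\Phi)=-\log p(X_n|\Phi)-\log p(W_n|\Phi,X_n).
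\]
The last term is non-negative, and its mean is $o(n)$ by Lemma~\ref{lem:pin}.
Hence
\begin{equation}\label{eq:gamma}
   -\frac1n\log p(X_n|\Phi)\;\to\;\gamma\quad\text{in probability.}
\end{equation}
The left hand side is non-negative and has mean at most $H(X_n)/n$. This settles
the case $h(X)=0$.

If $h(X)>0$, let $\Lambda_n$ be as in Lemma~\ref{lem:list}. Since $\kappa$ is
independent of the walk, $P(X_n=x|\Phi,\kappa)=P(X_n=x|\Phi)$, and so
\[
   P\bigl(X_n\in\Lambda_n,\ p(X_n|\Phi)\le n^{-3}\bigr)
      \;\le\;n^{-3}\,\E\,\#\Lambda_n\;\to\;0 .
\]
It follows that $\liminf_{n}P\bigl(p(X_n|\Phi)>n^{-3}\bigr)>0$. This is compatible
with \eqref{eq:gamma} only if $\gamma=0$.

(b) For $n>m$ the ratio is equal to $P(W_m=w|W_n,W_{n+1},\ldots)/P(W_m=w)$. This
is a backward martingale. By part (a) and \eqref{eq:htransf} its limit is
$P(W_m=w|\Phi)/P(W_m=w)=K(w,\Phi)$.
\end{proof}

Every invariant event of $X$ is an invariant event of $W$, so the boundary point
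of the base walk is a function of $\Phi$. This answers the question of
\cite{FS23}. We can also say where this point is stored. Call a Borel set
$C\subset A^B$ \emph{remote} if membership in $C$ is not affected by altering
finitely many lamps.

\begin{corollary}
Suppose that $A$ is non-trivial, $\Gamma=G$, and $H(\mu)<\infty$, and let $\Phi$ be
a limit configuration. Then, up to null sets, $\cI(X)$ consists of the events
$\{\Phi\in C\}$ with $C$ remote.
\end{corollary}

\begin{proof}
For a Borel set $C$ let $u_C(w)=\nu(w^{-1}\cdot C)$. By \eqref{eq:equiv},
$u_C(W_n)=P(\Phi\in C|\cF_n)$, which tends to $1_C(\Phi)$ almost surely. If $C$ is
remote, then $u_C(W_n)$ is a fixed function of $X_n$, so the limit is
$\cI(X)$-measurable.

Conversely, let $E\in\cI(X)$. By Theorem~\ref{thm:main}, $E=\{\Phi\in C\}$ almost
surely for some $C$. By invariance and the Markov property, $P(E|\cF_n)$ is a
function of $X_n$ that does not depend on $n$. As $\Gamma=G$, it follows that
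$u_C(w)$ depends only on the $B$-component of $w$. For $k=(f,e)$ we obtain
$u_{k\cdot C}(w)=u_C(k^{-1}w)=u_C(w)$, and evaluation along $W_n$ shows that
$\{\Phi\in k\cdot C\}=E$ almost surely. The intersection of the countably many sets
$k\cdot C$ is remote and also represents $E$.
\end{proof}

As $\Gamma$ need not generate $G$, the theorem applies to subgroups of wreath
products too. Let $F$ be the free group of rank $k<\infty$ and let $N$ be a normal
subgroup. A word in $F$ traces a path in the Cayley graph of $F/N$, and its
\emph{flow} records the net number of crossings of each edge. Regard the $k$
edges that leave a site as one lamp with values in $\bZ^k$. By the theorem of
\cite{Mag39}, flow and endpoint define an injective homomorphism from $F/[N,N]$
into $\bZ^k\wr(F/N)$. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
Let $\mu$ be a probability measure on $F/[N,N]$ with finite entropy. Suppose that
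the semigroup generated by its support contains two different elements with the
same image in $F/N$, and that the flow through each edge stabilizes almost surely.
Then the limit flow generates the tail $\sigma$-field of the walk.
\end{corollary}

This includes the free solvable groups. The corresponding result of \cite{FS23}
requires either a finite first moment or the boundary of $F/N$ as an additional
component.

\section{Remarks and extensions}\label{sec:compl}

We close with some observations on the scope of the results.

\smallbreak
\textbf{(a)} If \eqref{eq:coll} fails, then $W_n$ is a function of $X_n$, and
$\cT(W)=\cT(X)$. The conclusion of Theorem~\ref{thm:main} may then be false, as
noted by \cite{FS23}: A walker on a free group who never touches a lamp has a
constant limit configuration, but in general a non-trivial boundary.

\smallbreak
\textbf{(b)} \cite{CF25} show that observing a random walk at suitable randomized
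stopping times can create new bounded harmonic functions. Passing to a subsequence
does not change the limit of the lamps, so one should not expect that the entropy
condition can simply be dropped.

\smallbreak
\textbf{(c)} Only Lemma~\ref{lem:decay} is responsible for the exponent~2 in
Lemma~\ref{lem:list}. If $\rho_n$ decays exponentially, then the same proof gives
$d(S)=O(1+\log\#S)$ and a list of expected size $O(n)$. This is the order of the
number of sites that the walker has visited.

\smallbreak
\textbf{(d)} We do not describe the boundary of walks that have no limit
configuration, and this remains open in general. Some of them can be handled by a
change of coordinates. Let $A$ be abelian, let $s\in B$ have infinite order, and put
$\nabla f(x)=f(xs)f(x)^{-1}$. Then $(f,b)\mapsto(\nabla f,b)$ is an injective
endomorphism of $A\wr B$. Hence, under \eqref{eq:finent} and \eqref{eq:coll}, if the
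differences $\nabla\varphi_n$ stabilize then their limit generates the tail
$\sigma$-field, whether or not the lamps themselves converge.

\end{document}
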